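\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,microtype}
\usepackage{booktabs}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\bar\Lambda}
\newcommand{\ch}[2]{\langle #1,#2\rangle}

\title{Utilitarianism for All but One:\\ What Dominance Leaves of Incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which theories of value are compatible with Negative Dominance, Stochastic Dominance, and the weak \textit{ex ante} Pareto principle known as Personal Good? This article gives an exact answer, under continuity and richness assumptions, for finite populations drawn from at least four possible people. It does not assume completeness, independence, separability, or impartiality. A ranking of outcomes is compatible with the three principles if and only if it sums individual utilities for everyone except at most one person, whose life is traded against that sum at possibly imprecise rates. When the sum can take every real value, the ranking of lotteries is determined too, by an optimal transport formula. So incompleteness can survive the three principles, but only in the form of Sidgwick's dualism between one person and the rest. If everyone has even one peer, Harsanyi's expected total utility follows.
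\end{abstract}

\noindent\textit{Keywords} value theory, population ethics, incompleteness, dominance, utilitarianism, aggregation, dualism of practical reason

\section{Introduction}
\label{s:intro}

Nora can take an agreeable job, or a hard one that will do some good for strangers. \citet{sidgwick} thought that reason speaks with two voices in such cases, one for her own good and one for everyone's. \citet[ch.~6]{parfit} suggested that the two can be weighed against each other, but only imprecisely. Here is a simple theory in that spirit. Nora's welfare may be given any weight from $\frac12$ to $2$, and everyone else's has weight $1$. One outcome is at least as good as another when its weighted total is at least as great at every admissible weight. Giving Nora ten units at a cost of ten to a stranger then yields an outcome that is \emph{incomparable} with the original: not better, not worse, and not equally good.

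Now let a second person, Omar, have his own weight in the same range, and consider two lotteries that depend on a fair coin:

\begin{center}
\begin{tabular}{lrr}
\multicolumn{3}{c}{\textsc{Lottery 1}}\\
\toprule
 & Heads & Tails\\
\midrule
Nora & $0$ & $10$\\
Omar & $0$ & $10$\\
$P_3$ & $0$ & $-10$\\
$P_4$ & $0$ & $-10$\\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}{lrr}
\multicolumn{3}{c}{\textsc{Lottery 2}}\\
\toprule
 & Heads & Tails\\
\midrule
Nora & $10$ & $0$\\
Omar & $0$ & $10$\\
$P_3$ & $-9$ & $0$\\
$P_4$ & $0$ & $-10$\\
\bottomrule
\end{tabular}
\end{center}

\noindent Lottery 2 improves the prospects of $P_3$ and leaves everyone else's as they were. According to the principle of \emph{Personal Good}, that makes it better. But each of its outcomes is incomparable with each outcome of Lottery 1. According to \emph{Negative Dominance}, it therefore cannot be better.

This is an instance of the argument of \citet{tls}, henceforth TLS. They show that the two principles exclude incomparability of any kind that can be transplanted freely from one person or group to another, and they suggest that an incomplete ranking of outcomes will find it hard to escape. They leave open which theories actually satisfy the principles. And the example shows that there is something to find out. If Nora alone has an imprecise weight, the Heads outcome of Lottery 2 is better than the Tails outcome of Lottery 1, and the conflict disappears.

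I will show that Nora's theory escapes every such conflict, and that theories like it are the only ones that do. Given Stochastic Dominance and some assumptions of continuity and richness, a ranking of outcomes is compatible with Negative Dominance and Personal Good \emph{if and only if} there is one individual $*$ such that
\begin{equation}\label{eq:dualist}
x \text{ is at least as good as } y \quad\Longleftrightarrow\quad \sum_{i\neq *}\bigl(u_i(x_i)-u_i(y_i)\bigr)\ \geq\ c(x_*,y_*).
\end{equation}
Here $x_i$ is the life of person $i$ in outcome $x$, and $u_i$ is a real-valued utility function. The number $c(a,b)$ is the gain to others that is needed to compensate for giving $*$ life $a$ in place of life $b$; it must obey a triangle inequality and respect personal betterness. Everyone other than $*$ lies on one precise additive scale, and all incomparability traces to $*$.

This is also an aggregation theorem. \citet{harsanyi} derived the maximization of expected total utility from premises that include the completeness and independence axioms. \citet{mp} and \citet{gsz} replace independence by dominance conditions, but begin with a complete ordering. \citet{dgt} and \citet{mmt19} give up completeness, but keep independence. \citet{mmt20} do without both, using an anonymity axiom, and their conclusion allows both to fail. The theorem below assumes neither. It recovers both, unless there is exactly one person whose life cannot be precisely weighed against anyone else's.

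The principles are stated in \S\ref{s:principles} and the background assumptions in \S\ref{s:background}. In \S\ref{s:groups} I show that all individuals but one share a scale. The characterization of outcome rankings is in \S\ref{s:dualism}, and its extension to lotteries in \S\ref{s:lotteries}. In \S\ref{s:objections} I ask whether the premises can be weakened, and \S\ref{s:conclusion} concludes.

\section{Three dominance principles}
\label{s:principles}

Let $I$ be a set of at least four possible individuals. Let $\Lambda$ be a nonempty set of \emph{lives}, with a reflexive and transitive relation $\trianglerighteq$ of being \emph{personally at least as good}. Its strict part is $\rhd$, and it may be incomplete. I treat two settings together. In the \emph{fixed-population} setting, $I$ is finite and an \emph{outcome} assigns a life to each individual. In the \emph{variable-population} setting, $I$ may be infinite, and an outcome assigns lives to finitely many individuals (its \emph{population}) and nonexistence, $\Omega$, to the rest. Write $\La$ for $\Lambda$ in the first setting and for $\Lambda\cup\{\Omega\}$ in the second.

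A \emph{lottery} is a probability distribution on finitely many outcomes, with arbitrary real probabilities. Every lottery is in the domain of the relation $\succeq$ of being \emph{impersonally at least as good}, whose strict and symmetric parts are $\succ$ and $\sim$. An outcome is identified with the lottery that guarantees it. The \emph{personal lottery} $L_i$ is the distribution on $\La$ that $L$ gives to $i$. A \emph{coupling} of two distributions is a joint distribution that has them as its marginals: a way of pairing off their possible results.

\begin{description}
\item[Negative Dominance] If $L\succ M$, then $x\succ y$ for some possible outcome $x$ of $L$ and some possible outcome $y$ of $M$.

\item[Stochastic Dominance] If $L$ and $M$ have a coupling in which the first outcome is always at least as good as the second, then $L\succeq M$. If it is also better with positive probability, then $L\succ M$.

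\item[Personal Good] Suppose that for each $i$, the personal lotteries $L_i$ and $M_i$ have a coupling in which $\Omega$ is paired only with $\Omega$, and otherwise the first life is always personally at least as good as the second. Then $L\succeq M$. If for some $i$ it is also personally better with positive probability, then $L\succ M$.
\end{description}

Negative Dominance is due to \citet{lederman}, and weakens a principle discussed by \citet{hare}. TLS defend all three principles.\footnote{TLS formulate Stochastic Dominance and Personal Good by comparing, for each outcome or life, the chances of getting something at least as good. Their formulations imply mine, so every restriction derived below holds under theirs as well. But \citet{russell} shows that such formulations go wrong for incomplete rankings, as TLS note. Under the coordinatewise order, for example, they rank an even chance of $(1,1)$ and $(0,0)$ above an even chance of $(1,0)$ and $(0,1)$. My claims that certain incomplete theories \emph{satisfy} the principles concern the coupling formulations, and depend on this difference.} Notice that Personal Good makes two lotteries equally good whenever they give everyone the same personal lottery. I also assume

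\begin{description}
\item[Transitivity] The relation $\succeq$ is transitive.
\end{description}

Nothing here says that a comparison is independent of unaffected people, or that it survives mixing with a third lottery. Nor is anything assumed about how personal incomparability bears on impersonal value, or about whether people count equally.

\section{Small changes}
\label{s:background}

To speak of slight changes in a life, give $\Lambda$ a topology. Outcomes with the same population $N$ then form the product space $\Lambda^N$. Nonexistence is not taken to be close to any life.

\begin{description}
\item[Gradation] The space $\Lambda$ is connected, and every neighborhood of a life contains a personally better life and a personally worse life.
\end{description}

Lives might be real numbers, or vectors that record several goods and are ordered coordinatewise. The next assumption plays the role of TLS's Small Improvements. It says that if one outcome fails to be at least as good as another, a small enough change to either will not repair the failure.

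\begin{description}
\item[Small Changes] For each outcome $y$ and population $N$, the sets $\{x\in\Lambda^N:x\succeq y\}$ and $\{x\in\Lambda^N:y\succeq x\}$ are closed.
\end{description}

There is a similar assumption about probabilities, to which I give an alternative in \S\ref{s:objections}.

\begin{description}
\item[Vanishing Chances] If $(1-\varepsilon)L+\varepsilon R\succeq(1-\varepsilon)M+\varepsilon R'$ for every $\varepsilon\in(0,1)$, then $L\succeq M$.
\end{description}

These two assumptions are hospitable to incompleteness. They hold whenever lotteries are ranked by unanimity among the expectations of continuous utility functions, which is the standard model of incomplete preference \citep{dmo}.\footnote{In particular, I do not require strict betterness to be open. That further requirement would yield completeness for purely topological reasons \citep{schmeidler}.}

The last assumption applies only in the variable-population setting.

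\begin{description}
\item[Mixed Blessing] For each individual, there is some case in which adding her to an outcome does not make it worse, and some case in which adding her does not make it better.
\end{description}

Total utilitarianism satisfies this. So does critical-range utilitarianism \citep{bbd}, and so does the view that adding a person always produces incomparability.

I will call the eight principles of \S\S\ref{s:principles}--\ref{s:background} \emph{the axioms}.

\section{Incomparable groups}
\label{s:groups}

Assume the axioms throughout this section. The aim is to show that all individuals but one can be put on a common scale.

Let $V$ be the real vector space with a basis vector $e_{i,a}$ for each $i\in I$ and $a\in\La$. A \emph{change for $i$} is a vector $\ch ab_i=e_{i,a}-e_{i,b}$, which represents giving her $a$ in place of $b$. For lotteries $L$ and $M$, define the finite sum
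\[
d(L,M)=\sum_{i,a}\bigl(L_i(a)-M_i(a)\bigr)e_{i,a}.
\]
Thus $d(x,y)=\sum_i\ch{x_i}{y_i}_i$ for outcomes, and $d(L,M)$ is the expectation of $d(x,y)$ under any coupling of $L$ and $M$.

Write $v\geq v'$ if $v-v'$ is a finite sum of nonnegative multiples of vectors $d(x,y)$ with $x\succeq y$. This preorder on $V$ is preserved by addition and by positive scaling. Write $\equiv$ and $>$ for its symmetric and strict parts.

The first step shows that comparisons can be added together and moved to new contexts. The idea is to include a small chance of a context in which a comparison is known to hold, and then to use that chance repeatedly.\footnote{Reusing a catalyst is a familiar device in the theory of resource conversion; see \citet{fritz}.}

\begin{lemma}\label{l:catalyst}
If $d(L,M)\geq0$, then $L\succeq M$. In particular, for outcomes, $x\succeq y$ if and only if $d(x,y)\geq0$.
\end{lemma}

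\begin{proof}
We can write $d(L,M)=\lambda\,d(X,Y)$, where $\lambda>0$ and the lotteries $X$ and $Y$ have a coupling in which the first outcome is always at least as good as the second. Let $R$ be any lottery for which there is a $\delta>0$ with $R_i(a)\geq\delta Y_i(a)$ for all $i$ and $a$. For instance, $R=Y$ will do. Fix $\varepsilon\in(0,1)$, and put
\[
L^\theta=(1-\varepsilon)\bigl(\theta L+(1-\theta)M\bigr)+\varepsilon R .
\]
Choose $n$ so large that $\eta=(1-\varepsilon)\lambda/n$ is less than $\varepsilon\delta$.

Let $\theta\in\{0,\frac1n,\dots,\frac{n-1}n\}$. For each $i$, the measure $L^\theta_i-\eta Y_i$ is nonnegative and has mass $1-\eta>0$. By drawing people's lives independently, we obtain a lottery $Z$ with $(1-\eta)Z_i=L^\theta_i-\eta Y_i$ for every $i$. Since $d(L^{\theta+1/n},L^\theta)=\eta\,d(X,Y)$, Personal Good gives the two equivalences in
\[
L^{\theta+1/n}\ \sim\ \eta X+(1-\eta)Z\ \succeq\ \eta Y+(1-\eta)Z\ \sim\ L^\theta,
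\]
and Stochastic Dominance gives the middle comparison. By Transitivity,
\begin{equation}\label{eq:catalyst}
(1-\varepsilon)L+\varepsilon R\ \succeq\ (1-\varepsilon)M+\varepsilon R .
\end{equation}
For later use, note that \eqref{eq:catalyst} is strict if the coupling of $X$ and $Y$ gives positive probability to a strict comparison. Vanishing Chances now yields $L\succeq M$.
\end{proof}

So the comparison of two outcomes depends only on $d(x,y)$. Two consequences will be used often. First, if $a\rhd b$, then $\ch ab_i>0$ by Personal Good. Call such a change an \emph{improvement}. Second, if $\beta$ is a change for someone other than $i$ (possibly the zero change) and $b\in\La$, then Small Changes implies that
\begin{equation}\label{eq:closed}
\{a\in\Lambda:\ch ab_i\geq\beta\}\quad\text{and}\quad\{a\in\Lambda:\ch ab_i\leq\beta\}\quad\text{are closed.}
\end{equation}

Call a group $S\subseteq I$ \emph{precise} if any two outcomes that agree outside $S$ are comparable, and \emph{imprecise} otherwise. The next step is TLS's argument, which Lemma~\ref{l:catalyst} makes available for arbitrary groups. It is the only use of Negative Dominance in this section.

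\begin{lemma}\label{l:disjoint}
Of any two disjoint groups, at least one is precise.
\end{lemma}

\begin{proof}
Suppose that $S$ and $T$ are disjoint and imprecise. Let $A,A'$ be assignments to $S$ that witness its imprecision, and let $B,B'$ do the same for $T$. Hold everyone else fixed. By Lemma~\ref{l:catalyst}, each of $(A,B)$ and $(A',B')$ is incomparable with each of $(A,B')$ and $(A',B)$.

Since $A\neq A'$, we may suppose that someone exists under $A$. By Gradation and Small Changes, we can improve her life in $(A,B)$ to get an outcome $z$ that is not at least as good as either $(A,B')$ or $(A',B)$. Personal Good implies
\[
\tfrac12z+\tfrac12(A',B')\ \succ\ \tfrac12(A,B')+\tfrac12(A',B).
\]
No outcome on the left is better than an outcome on the right. This contradicts Negative Dominance.
\end{proof}

We now need to turn precision into measurement. For $w>0$ in $V$, say that $w$ \emph{measures} $v$ if there is a real number $t$ such that
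\[
(t-\varepsilon)w\leq v\leq(t+\varepsilon)w\qquad\text{for every }\varepsilon>0.
\]
Since $sw\geq0$ only when $s\geq0$, this $t$ is unique. Call it $\mu_w(v)$. The vectors measured by $w$ form a subspace on which $\mu_w$ is linear. On that subspace, $v\geq0$ implies $\mu_w(v)\geq0$, and $\mu_w(v)>0$ implies $v\geq0$. If $w,w'>0$ measure each other, then each is at most a positive multiple of the other. It follows that they measure the same vectors, and that $\mu_{w'}$ is a positive multiple of $\mu_w$.

The next proof adapts the method of standard sequences from measurement theory \citep{klst}.

\begin{lemma}\label{l:scale}
Let $\{i,j\}$ be a precise pair of distinct individuals, and let $w$ be an improvement for either. Then $w$ measures every change for $i$, and $\mu_w(\ch ab_i)$ is continuous in $a\in\Lambda$. In the variable-population setting, there is also a \emph{neutral} life $a$ with $\ch a\Omega_i\equiv0$. The same holds for $j$.
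\end{lemma}

\begin{proof}
By precision, every change for $i$ is comparable with every change for $j$, and with $0$. So the two closed sets in \eqref{eq:closed} cover $\Lambda$ whenever $\beta$ is a change for $j$. Because $\Lambda$ is connected, they meet if both are nonempty.

Take $b=\Omega$ and $\beta=0$. Mixed Blessing makes both sets nonempty, so $i$ has a neutral life, and likewise $j$. We may therefore confine attention to changes between members of $\Lambda$. Let $\beta>0$ be a change for $j$. The following facts hold, and they also hold with $i$ and $j$ interchanged.

(a) \emph{Every life $b$ has a neighborhood on which $-\beta\leq\ch ab_i\leq\beta$.} At $a=b$ we have neither $\ch ab_i\geq\beta$ nor $\ch ab_i\leq-\beta$. By \eqref{eq:closed} the same is true near $b$, and comparability gives the claim.

(b) \emph{If $\beta\leq\ch ab_i$, then $\beta\equiv\ch{a'}b_i$ for some life $a'$.} The first set in \eqref{eq:closed} contains $a$ and the second contains $b$, so they meet.

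(c) \emph{For each change $\alpha\geq0$ for $i$, there is an integer $k\geq0$ with $k\beta\leq\alpha\leq(k+1)\beta$.} Relate $a$ to $b$ when $-m\beta\leq\ch ab_i\leq m\beta$ for some positive integer $m$. This is an equivalence relation, and its classes are open by (a), so there is only one class. Hence $\alpha=\ch ab_i\leq m\beta$ for some $m$, and we induct on $m$. If $\alpha\leq\beta$, take $k=0$. Otherwise $\alpha\geq\beta$. With $a'$ as in (b), $\alpha-\beta\equiv\ch a{a'}_i$ is a change between $0$ and $(m-1)\beta$, to which the inductive hypothesis applies.

Now suppose, by symmetry, that $w$ is an improvement for $j$, and let $n\geq1$. By (a) and Gradation there are lives $a_n\rhd\dots\rhd a_0$ with $\ch{a_n}{a_0}_i\leq w$. By (a) for $j$ and Gradation, there is an improvement $\beta$ for $j$ that is at most each of the $n$ increments $\ch{a_r}{a_{r-1}}_i$. Then $n\beta\leq w$. By (b), $\beta$ is also equivalent to a change for $i$, so (a) and (c) apply with this $\beta$ to both individuals.

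Let $\alpha\geq0$ be a change for either of them. By (c) there are integers $k\geq0$ and $l\geq n$ with $k\beta\leq\alpha\leq(k+1)\beta$ and $l\beta\leq w\leq(l+1)\beta$. Consequently
\[
\frac{k}{l+1}\,w\ \leq\ \alpha\ \leq\ \frac{k+1}{l}\,w .
\]
So $t=\inf\{s:\alpha\leq sw\}$ is finite and lies between these two coefficients. Their difference is $\frac1l\bigl(1+\frac k{l+1}\bigr)\leq(1+t)/n$. As $n$ was arbitrary, $w$ measures $\alpha$. Every other change for $i$ or $j$ is the negative of such an $\alpha$. Finally, continuity follows from (a) and $\mu_w(\beta)\leq1/n$.
\end{proof}

Say that two individuals \emph{share a scale} if every improvement for one measures, and is measured by, every improvement for the other. This relation is transitive. By Lemma~\ref{l:scale}, it holds between the members of any precise pair.

\begin{lemma}\label{l:star}
There is an individual $*$ such that all the others share a scale, and each of them belongs to a precise pair.
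\end{lemma}

\begin{proof}
If every pair is precise, choose $*$ arbitrarily. Otherwise let $\{p,q\}$ be imprecise. By Lemma~\ref{l:disjoint}, the group of all remaining individuals is precise. It has at least two members, $k$ and $l$, and every pair within it is precise. By Lemma~\ref{l:disjoint} again, one of $\{p,k\}$ and $\{q,l\}$ is precise. Say it is $\{p,k\}$. Then $p$ shares a scale with the remaining individuals, and we take $*=q$.
\end{proof}

\section{Dualist rankings of outcomes}
\label{s:dualism}

Call a ranking of outcomes \emph{dualist} if it has the form \eqref{eq:dualist} for some individual $*$, some functions $u_i:\La\to\R$ for $i\neq*$, and some $c:\La\times\La\to\R\cup\{+\infty\}$, subject to these conditions:
\begin{itemize}
\item[(D1)] Each $u_i$ is continuous on $\Lambda$, and $u_i(\Omega)=0$. If $a\trianglerighteq b$ then $u_i(a)\geq u_i(b)$, strictly so if $a\rhd b$.
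\item[(D2)] $c(a,a)=0$, and $c(a,a'')\leq c(a,a')+c(a',a'')$.
\item[(D3)] For lives $a$ and $b$: if $a\trianglerighteq b$ then $c(a,b)\leq0$, and if $a\rhd b$ then $c(b,a)>0$.
\end{itemize}
Write $U(x)=\sum_{i\neq*}u_i(x_i)$, so that $x\succeq y$ just when $U(x)-U(y)\geq c(x_*,y_*)$.

The precise case is $c(a,b)=u_*(b)-u_*(a)$, where outcomes are ranked by total utility. (``Utility'' is meant broadly. The $u_i$ can incorporate priority weights or a critical level.) For imprecise cases, let lives be real numbers, count $\Omega$ as $0$, and put $u_i(a)=a$. Nora's theory has $c(a,b)=\max\{\frac12(b-a),\,2(b-a)\}$. A stricter Sidgwickian theory has $c(a,b)=b-a$ when $a\geq b$, and $c(a,b)=+\infty$ otherwise. It says that an outcome is at least as good just when it is so both for $*$ and in total. Both theories satisfy Small Changes and Mixed Blessing.

The main result is this:

\begin{proposition}\label{p:main}
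Assume Gradation, and let a ranking of outcomes satisfy Small Changes and Mixed Blessing. It extends to a ranking of lotteries satisfying Negative Dominance, Personal Good, Stochastic Dominance, Transitivity, and Vanishing Chances if and only if it is dualist.
\end{proposition}

\begin{proof}
\emph{Only if.} Take $*$ from Lemma~\ref{l:star}. Fix an improvement $w=d(z^+,z)$ for someone else, where the outcomes $z^+$ and $z$ differ only for that person. Write $\mu$ for $\mu_w$. Fix an outcome $o$, taking the empty outcome in the variable-population setting. Define
\[
u_i(a)=\mu\bigl(\ch a{o_i}_i\bigr)\quad(i\neq*),\qquad\qquad c(a,b)=\inf\{t\in\R:\ch ab_*+tw\geq0\},
\]
with $\inf\emptyset=+\infty$. By Lemmas~\ref{l:scale} and \ref{l:star}, each $u_i$ is well defined and continuous on $\Lambda$, and every improvement for $i$ has positive measure. Together with Personal Good this gives (D1).

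The function $c$ never takes the value $-\infty$. For suppose that $c(a,b)=-\infty$, and choose outcomes with $d(x,y)=\ch ab_*$. Then $\varepsilon\ch ab_*-(1-\varepsilon)w\geq0$ for every $\varepsilon\in(0,1)$. By Lemma~\ref{l:catalyst}, $(1-\varepsilon)z+\varepsilon x\succeq(1-\varepsilon)z^++\varepsilon y$. Vanishing Chances then gives $z\succeq z^+$, which is false. Condition (D2) now follows from the definition of $c$.

For any outcomes $x$ and $y$ we have $d(x,y)=\ch{x_*}{y_*}_*+v$, where $\mu(v)=U(x)-U(y)$. There are three things to check.

If $x\succeq y$, then $\ch{x_*}{y_*}_*+(\mu(v)+\varepsilon)w\geq d(x,y)\geq0$ for every $\varepsilon>0$. So $\mu(v)\geq c(x_*,y_*)$.

If $\mu(v)>c(x_*,y_*)$, choose $t$ strictly between them. Then $\ch{x_*}{y_*}_*+tw\geq0$ and $v-tw\geq0$. So $d(x,y)\geq0$, and $x\succeq y$.

If $\mu(v)=c(x_*,y_*)$, pick $j\neq*$. We may assume that $j$ exists in $x$, since giving her a neutral life changes neither $U(x)$ nor the place of $x$ in the ranking. Arbitrarily small improvements to her life yield outcomes that are at least as good as $y$, by the previous case. So $x\succeq y$ by Small Changes.

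This proves \eqref{eq:dualist}. Applying \eqref{eq:dualist} and Personal Good to outcomes that differ only for $*$ gives (D3).

\medskip
\emph{If.} Given a dualist ranking, define the \emph{surplus} of $x$ over $y$ as
\[
s(x,y)=U(x)-U(y)-c(x_*,y_*)\in\R\cup\{-\infty\}.
\]
By (D2), $s(x,x)=0$ and $s(x,y)+s(y,z)\leq s(x,z)$. In particular, $s(x,y)>0$ implies $x\succ y$. Define the \emph{transport ranking} of lotteries:
\[
L\succeq M\quad\Longleftrightarrow\quad\text{some coupling of $L$ and $M$ has expected surplus at least }0.
\]
It agrees with the given ranking on outcomes. We verify the five principles.

\emph{Transitivity.} Join a coupling of $L$ and $M$ to a coupling of $M$ and $N$ along their common marginal, and use $s(x,y)+s(y,z)\leq s(x,z)$.

\emph{Vanishing Chances.} The couplings that witness the hypothesis all lie on one finite set of pairs, and avoid the pairs with $s=-\infty$. Any limit point of them as $\varepsilon\to0$ is a coupling of $L$ and $M$ with nonnegative expected surplus.

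\emph{Negative Dominance.} Let a coupling witness $L\succeq M$, and suppose that no possible outcome of $L$ is better than one of $M$. No pair in the coupling has positive surplus, so every pair has surplus $0$. Each pair $(x,y)$ thus has $x\succeq y$ but not $x\succ y$, so $y\succeq x$. The reversed coupling then witnesses $M\succeq L$.

\emph{Stochastic Dominance.} The weak part is immediate. For the strict part, let $\pi$ couple $L$ and $M$ with $s\geq0$ throughout, and suppose that $\pi'$ witnesses $M\succeq L$. Regard $\pi+\pi'$ as a weighted directed graph on outcomes. The weight entering each outcome equals the weight leaving it, so $\pi+\pi'$ is a positive combination of directed cycles. The surpluses around any cycle sum to at most $0$, whereas $\pi$ and $\pi'$ both have nonnegative expected surplus. Hence each cycle in the combination has sum exactly $0$, and $s=0$ throughout $\pi$. For any pair $(x,y)$ in $\pi$, the rest of a cycle through it now shows that $s(y,x)\geq0$. So $\pi$ contains no strict comparison.

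\emph{Personal Good.} The expected surplus of a coupling is $\E_LU-\E_MU$ minus the expectation of $c$ under the induced coupling of $L_*$ and $M_*$. Every coupling of $L_*$ and $M_*$ is induced by some coupling of $L$ and $M$. So the transport ranking depends only on personal lotteries. Now run the individual couplings in the hypothesis of Personal Good independently. This couples two lotteries that have the same personal lotteries as $L$ and $M$. Each resulting pair $(x,y)$ has $U(x)\geq U(y)$ and $c(x_*,y_*)\leq0\leq c(y_*,x_*)$, so $x\succeq y$. If someone's life is better in $x$, then $U(x)>U(y)$ or $c(y_*,x_*)>0$, so $x\succ y$. Stochastic Dominance completes the proof.
\end{proof}

The second half explains why there is room for one exception. With one exceptional person, we can pair off her possible lives, and this pairs off the outcomes of the two lotteries. Everyone else matters only through a single total, so any advantage in expectation must show up in some pair. With two exceptional people, we would need a pairing for each, and there may be no way to realize both by pairing outcomes. That is what happened with Nora and Omar.\footnote{Orders defined by transport costs have been studied as relaxations of stochastic dominance, recently by \citet{mw} and \citet{light}. The point here is that such an order is forced by the axioms.}

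\section{Ranking lotteries}
\label{s:lotteries}

The transport ranking is one way of extending a dualist ranking to lotteries. We can now see how little choice there is. Let $C(L,M)$ be the least expectation of $c$ over all couplings of $L_*$ and $M_*$. The transport ranking says that $L\succeq M$ just when $\E_LU-\E_MU\geq C(L,M)$.

\begin{proposition}\label{p:lotteries}
Let $\succeq$ satisfy the axioms, and take $*$, $U$, and $c$ as constructed in the proof of Proposition~\ref{p:main}.
\begin{itemize}
\item[(i)] If $\E_LU-\E_MU\geq C(L,M)$, then $L\succeq M$. If the inequality is strict, then $L\succ M$.
\item[(ii)] If $U$ takes every real value, then $\succeq$ is exactly the transport ranking.
\item[(iii)] Whatever the range of $U$, one of two cases holds. Either there is a function $u_*$ satisfying \textup{(D1)} such that
\begin{equation}\label{eq:harsanyi}
L\succeq M\quad\Longleftrightarrow\quad\E_L\sum_{i\in I}u_i(x_i)\ \geq\ \E_M\sum_{i\in I}u_i(x_i),
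\end{equation}
or else the imprecise pairs are exactly the pairs that contain $*$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write $\Delta=\E_LU-\E_MU$, and suppose first that $\Delta>C(L,M)$. Choose a coupling $\pi$ of $L_*$ and $M_*$, and numbers $t_{ab}>c(a,b)$ on its support, such that $\bar t=\sum\pi(a,b)t_{ab}<\Delta$. Then
\[
d(L,M)=\sum_{a,b}\pi(a,b)\bigl(\ch ab_*+t_{ab}w\bigr)+(v-\bar tw),
\]
where $\mu(v)=\Delta$. Every term is $\geq0$, so $L\succeq M$ by Lemma~\ref{l:catalyst}.

To get strictness, pick $j\neq*$. In each outcome of $M$, give her a neutral life if she does not exist, and then improve her life slightly. The resulting lottery $M^+$ is better than $M$ by Stochastic Dominance. If the improvements are small enough, we still have $\E_LU-\E_{M^+}U>C(L,M)=C(L,M^+)$. So $L\succeq M^+\succ M$.

If $\Delta=C(L,M)$, then the strict inequality holds between $(1-\varepsilon)L+\varepsilon z^+$ and $(1-\varepsilon)M+\varepsilon z$ for every $\varepsilon\in(0,1)$. Vanishing Chances gives $L\succeq M$.

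(ii) Suppose that $L\succeq M$ but $\Delta<C(L,M)$. By linear programming duality, $C(L,M)$ is the supremum of $\E_{M_*}h-\E_{L_*}g$ over real functions $g$ and $h$, on the supports of $L_*$ and $M_*$ respectively, that satisfy $h(b)-g(a)\leq c(a,b)$. (This includes the case $C(L,M)=+\infty$.) So there are such $g$ and $h$, and numbers $t_1,t_2$, with
\[
\E_LU+\E_{L_*}g\ <\ t_1\ <\ t_2\ <\ \E_MU+\E_{M_*}h .
\]
For each $a$ in the support of $L_*$, choose an outcome $x^a$ that gives $a$ to $*$ and has $U(x^a)=t_1-g(a)$. For each $b$ in the support of $M_*$, choose $y^b$ that gives $b$ to $*$ and has $U(y^b)=t_2-h(b)$. Let $L'=\sum_aL_*(a)x^a$ and $M'=\sum_bM_*(b)y^b$. By (i), $L'\succ L\succeq M\succ M'$. But for all $a$ and $b$,
\[
U(x^a)-U(y^b)<h(b)-g(a)\leq c(a,b).
\]
So no outcome of $L'$ is better than an outcome of $M'$, contrary to Negative Dominance.

(iii) Pairs that omit $*$ are precise by \eqref{eq:dualist}. If some pair containing $*$ is also precise, then $*$ shares a scale with everyone else, and $w$ measures every change for $*$. Define $u_*$ in the same way as the other $u_i$. Then $c(a,b)=u_*(b)-u_*(a)$, so $\Delta-C(L,M)$ is the difference in expected total utility. Part (i), applied in both directions, gives \eqref{eq:harsanyi}.
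\end{proof}

Part (iii) shows that an incomplete theory singles out a unique person. Very little symmetry is needed to prevent this. Call $j\neq i$ a \emph{peer} of $i$ if interchanging what the two receive always produces an equally good outcome.

\begin{proposition}\label{p:peers}
If the axioms hold and every individual has a peer, then lotteries are ranked by expected total utility, as in \eqref{eq:harsanyi}.
\end{proposition}

\begin{proof}
Let $j$ be a peer of $*$. Then $\ch ab_*\equiv\ch ab_j$ for all $a,b\in\La$. So $*$ shares a scale with everyone else, $w$ measures every change for $*$, and the proof of Proposition~\ref{p:lotteries}(iii) applies.
\end{proof}

Harsanyi's conclusion is thus a consequence of dominance reasoning, continuity, and one peer apiece. The last premise cannot be replaced by TLS's Weak Anonymity, which says only that permuting lives never makes an outcome better or worse. Nora's theory satisfies that condition. On her theory a better outcome must have a greater unweighted total, and permutations leave that total unchanged.

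\section{Objections}
\label{s:objections}

\paragraph{Objection} Lemma~\ref{l:catalyst} removes its catalyst by sending a probability to zero. Someone who distrusts continuity in probabilities may think that Vanishing Chances is responsible for the result.

\paragraph{Response} For the characterization of outcome rankings, Vanishing Chances can be replaced by an assumption that does not mention probability. Roughly, it says that no single life settles a comparison regardless of what happens to everyone else.

\begin{description}
\item[No Decisive Life] Let $F$ be a finite set of outcomes, $i\in I$, and $a\in\La$. There are outcomes $z$ and $z'$ with the same population, both giving $a$ to $i$, such that $z$ is not at least as good as any member of $F$, and no member of $F$ is at least as good as $z'$.
\end{description}

With real-valued lives, this holds for total and critical-range utilitarianism, and for both incomplete examples in \S\ref{s:dualism}.

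\begin{proposition}\label{p:nocontinuity}
If $\succeq$ satisfies the axioms with No Decisive Life in place of Vanishing Chances, then its ranking of outcomes is dualist.
\end{proposition}

\begin{proof}
Apart from the proof that $c>-\infty$, the ``only if'' half of Proposition~\ref{p:main} used Vanishing Chances only through the statement of Lemma~\ref{l:catalyst} for outcomes. Given that statement, $c(a,b)=-\infty$ would make every outcome that gives $a$ to $*$ at least as good as any outcome that gives her $b$. No Decisive Life forbids this. So it is enough to prove that $d(x,y)\geq0$ implies $x\succeq y$.

Suppose that $d(x,y)\geq0$ but $x\not\succeq y$. Someone exists in $x$ or in $y$. Improve a life in $x$, or worsen a life in $y$, so slightly that $x\not\succeq y$ remains true. We can now write $d(x,y)=\lambda\,d(X,Y)$ as in Lemma~\ref{l:catalyst}, with a coupling that includes a strict comparison.

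Call a finite set $A$ of outcomes \emph{inert} if no member of $A\cup\{x\}$ is better than any member of $A\cup\{y\}$. The empty set is inert. I claim that, for any $i$ and $a$, an inert set can be enlarged to one containing an outcome that gives $a$ to $i$.

Apply No Decisive Life to $F=A\cup\{x,y\}$. Let $W$ be the set of outcomes that give $a$ to $i$ and have the same population as $z$ and $z'$. It is connected. Let $W^+$ contain those members that are at least as good as some member of $A\cup\{y\}$. Let $W^-$ contain those that are at most as good as some member of $A\cup\{x\}$. These are closed proper subsets of $W$. So some $r\in W$ lies in neither or in both. If it lies in neither, $A\cup\{r\}$ is inert. If it lies in both, then $p\succeq r\succeq q$ for some $p\in A\cup\{x\}$ and $q\in A\cup\{y\}$. Inertness gives $p\sim r\sim q$. Since $x\not\succeq y$, one of $p$ and $q$ belongs to $A$, so again $A\cup\{r\}$ is inert.

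Repeating this, we obtain an inert set $A$ that contains an outcome giving $a$ to $i$ whenever $Y_i(a)>0$. Finitely many steps suffice, because the first outcome added already gives $\Omega$ to all but finitely many people. Let $R$ be uniform on $A$. The strict form of \eqref{eq:catalyst}, whose proof did not use Vanishing Chances, gives $\frac12x+\frac12R\succ\frac12y+\frac12R$. Since $A$ is inert, this contradicts Negative Dominance.
\end{proof}

\paragraph{Objection} TLS's arguments about outcomes do not invoke Stochastic Dominance. Perhaps it is idle here, and their two principles already rule out any incomplete theory that treats people alike.

\paragraph{Response} They do not. Without Stochastic Dominance, the exceptional role can pass from one person to another, for instance to anyone who has more than half of all the welfare.

\begin{proposition}\label{p:sd}
There is a ranking that satisfies every axiom except Stochastic Dominance, makes all individuals peers, and is incomplete on outcomes.
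\end{proposition}

\begin{proof}
Take a fixed population of four, with $\Lambda=(0,\infty)$ in its usual order. Let $T(x)$ be total welfare, $m(x)$ the highest welfare, and $H(x)=\min\{T(x),\,2(T(x)-m(x))\}$. Put $x\succeq y$ if $T(x)\geq T(y)$ and $H(x)\geq H(y)$. This ranking is symmetric and satisfies Small Changes. It makes $(10,1,1,1)$ and $(2,2,2,2)$ incomparable.

Let $\min L$ and $\max L$ be the outcomes that give each person her lowest and her highest possible welfare under $L$. Put $L\succeq M$ if either (A) each $L_i$ weakly stochastically dominates $M_i$, or (B) $\min L\succeq\max M$. Both $T$ and $H$ are nondecreasing in each life, so this extends the ranking of outcomes. It is transitive, because (A) implies $\min L\succeq\min M$ and $\max L\succeq\max M$. It satisfies Personal Good, because each clause implies $\E_LT\geq\E_MT$, while a strict instance of (A) gives $\E_LT>\E_MT$. It satisfies Vanishing Chances, because (A) passes to limits, and (B) for two mixtures implies (B) for their components.

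For Negative Dominance, suppose that $L\succ M$ and no outcome of $L$ is better than an outcome of $M$. If (B) held, all these outcomes would be equally good, and would have the same total as $\min L$ and $\max M$. Then $L$ and $M$ would be two equally good sure outcomes. So (A) holds, and strictly for someone. To get a contradiction, it suffices to find a strictly increasing $u$ and a number $t$ such that $\sum_iu(x_i)$ is at most $t$ on the outcomes of $L$ and at least $t$ on those of $M$.

For $\kappa>0$, define a function on $\R^2$ by
\[
G(p,q)=\max_y\,\min\bigl\{p-T(y)+\kappa(q-H(y)),\ \ \kappa(p-T(y))+q-H(y)\bigr\},
\]
where $y$ ranges over the outcomes of $M$. It is continuous, and it increases strictly from $-\infty$ to $+\infty$ in each argument. We have $G(T(y),H(y))\geq0$ for those $y$. For small enough $\kappa$, we also have $G(T(x),H(x))\leq0$ for each outcome $x$ of $L$, since for each $y$ either $x\sim y$ or $x$ has a lower $T$ or $H$.

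Let $t>0$ solve $G(t,t)=0$. For $a\geq t/2$, let $r(a)$ solve $G(a+r,2r)=0$. Then $r$ is strictly decreasing and $r(t/2)=t/2$. Put $u(a)=a$ for $a\leq t/2$, and $u(a)=t-r(a)$ for $a\geq t/2$. For any outcome $x$, write $\rho=T-m$. The following cases show that $\sum_iu(x_i)-t$ has the same sign as $G(T,H)$, which completes the proof.
\begin{itemize}
\item If $m\leq t/2$, the sum is $T$. When $T<t$ we have $H<t$, and when $T\geq t$ we have $H=T$.
\item If $m>t/2$ and $\rho\geq t/2$, the sum exceeds $t$, while $T>t$ and $H\geq t$.
\item If $m>t/2>\rho$, the sum minus $t$ is $\rho-r(m)$, and $G(T,H)=G(m+\rho,2\rho)$.\qedhere
\end{itemize}
\end{proof}

\paragraph{Objection} A ranking that singles out Nora is hardly a theory of \emph{impersonal} value. So the surviving theories offer little to a friend of incompleteness.

\paragraph{Response} If impersonal value must treat people alike, that is right, and Proposition~\ref{p:peers} says exactly what remains. But the axioms can also be read as constraints on what a particular agent has reason to prefer, and then there is an obvious candidate for $*$. On that reading, the results draw a line that was not written into the premises. Nora may find her own possible lives incomparable, and she may have no precise rate at which to trade her good against other people's. But she must have a precise rate for trading any two other people's goods. If she is imprecise about herself, she cannot also be imprecise in weighing her daughter against a stranger. Many who believe in agent-relative reasons will want to allow both, and they must reject one of the axioms.

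\section{Conclusion}
\label{s:conclusion}

Against the stated background, Negative Dominance, Personal Good, and Stochastic Dominance permit exactly the dualist rankings of outcomes. Such a ranking either is complete, in which case lotteries are ranked by expected total utility, or places all its imprecision on one person. Every ranking of the second kind can be extended to lotteries without violating any of the principles.

Three questions remain open. The argument needs four individuals, and I have not settled whether three suffice. When a dualist ranking is incomplete and $U$ does not take every real value, I have identified its weakest admissible extension to lotteries but have not classified the others. And nothing here covers outcomes with infinitely many people. Within these limits, a defender of incompleteness who accepts the principles now knows what her theory must be: utilitarianism for everyone but one.

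\end{document}
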